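# Modulational instability without a wedge: remnant radiation and superlinear invasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the invasion of a modulationally unstable plane wave by a localized perturbation in one-dimensional nonlinear Schrödinger equations. For the integrable cubic equation, the disturbance fills a wedge whose edges travel at the linear spreading speed. The same picture has been conjectured for non-integrable equations. We show that it fails. For the saturable equation, at every amplitude, a Baire-generic smooth, compactly supported perturbation outruns any prescribed subexponential rate along a sequence of times, and this is optimal. The same holds for bounded solutions with any polynomial nonlinearity other than the cubic one. The proof separates a component that is large in every exponentially weighted norm, but uniformly small, from a component that is nearly local. A resonance within the first component seeds the instability far ahead of the second.

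## 1 Introduction

The speed at which a localized disturbance invades an unstable state is usually predicted from the linearization at that state, and justified with exponential weights. This justification breaks down when some linear waves outrun the front, since they grow in the weighted norm. Such waves are small and oscillatory, and one may hope that they are harmless. In this paper we show that they destroy the predicted speed in one of the standard models of instability.

We consider

$$
iu_t+u_{xx}+f(|u|^2)u=0,\qquad t>0,\quad x\in\mathbb R. \tag{1.1}
$$

A plane wave of intensity $\rho_0>0$ is modulationally unstable when $f'(\rho_0)>0$. After a phase rotation and a scaling, this wave is $u\equiv1$, with $f(1)=0$ and $f'(1)=1$. The linear spreading speed is then $c_*=4$.

For the cubic equation, Biondini and Mantzavinos [3] treated exponentially localized perturbations without discrete spectrum by inverse scattering. They found a modulated periodic wave in the wedge $|x|<4t$, and $|u|=1+O(t^{-1/2})$ along rays outside it. Biondini, Li, Mantzavinos and Trillo [2] proposed, on the basis of simulations, that a wedge between two quiescent sectors is universal and does not require integrability. Their examples include saturable and power nonlinearities, and they left a mathematical theory as an open problem. Kamchatnov and Shaykin [12] formulate the conjecture that instability fronts travel at the minimal linear group velocity, which is $c_*$ here. Rigorous work on non-integrable equations compares them with the cubic equation over finite times [11]. We know of no earlier theorem on their long-time spreading.

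We take quiescence of the outer sectors in the usual sense of spreading speeds, and allow any finite speed:

$$
\text{there is } c<\infty \text{ such that}\quad \lim_{t\to\infty}\ \sup_{|x|\ge ct}\big||u(t,x)|-1\big|=0. \tag{W}
$$

We use the following hypotheses.

- **(H1)** $f\in C^\infty([0,\infty),\mathbb R)$ is analytic near $1$, with $f(1)=0$ and $f'(1)=1$.
- **(H2)** For some integer $q\ge2$,
$$\kappa_q:=\frac1{(q!)^2}\frac{d^q}{d\rho^q}\Big[\rho^{q+1}f^{(q)}(\rho)\Big]_{\rho=1}\ne0 .$$
- **(H3)** All derivatives of order at least one of $u\mapsto f(|u|^2)u$ are bounded on $\mathbb C=\mathbb R^2$.

The cubic nonlinearity violates (H2). Table 1 summarizes the outcome.

| Equation | Stabilizing weight | Spreading of localized data |
|---|---|---|
| linearization | none | (W) with $c=4$, Proposition 2.1 |
| cubic, no solitons | none | wedge with speed $4$ [3] |
| (H1)–(H3) | none | (W) generically false, Theorem 3 |
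| (H1), (H2) | none | generically unbounded or (W) false, Theorem 3 |

*Table 1. Equations with the same linearization and different spreading.*

**Failure of finite spreading speed.** We give an informal version of the main result here and the precise one in Section 3.6.

**Theorem 1 (Superlinear spreading, informal statement).** *Assume (H1)–(H3), and prescribe a subexponential function $\Phi(t)$. For a Baire-generic smooth perturbation supported in $[-1,1]$, the modulus $|u|$ differs from $1$ by a fixed amount at points $x\ge\Phi(t)$ for arbitrarily large $t$. Generic $H^s$ perturbations spread exponentially fast in the same sense, whereas no smooth compactly supported perturbation does. Without (H3), the generic statements hold unless the solution is unbounded.*

In particular, (W) holds on no nonempty open set of such data, however small or smooth the data are.

**The role of remnant instability.** An instability that no exponential weight removes is called *remnant* [15]. Faye, Holzer, Scheel and Siemer [7] proved that a front can be stable despite such an instability. Their key idea is to split the perturbation into a part controlled in the weighted norm and a part $E$ that is controlled only uniformly. The argument closes when the nonlinear terms generated by $E$ are sufficiently localized. They suggest that resonances as in [6] may otherwise accelerate the front, and they observe acceleration numerically under extremely weak coupling of modes.

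We prove acceleration by such a resonance. Here the analogue of $E$ consists of three fast wave packets and their harmonics. One nonlinear term generated by $E$, with coefficient $\kappa_q$, is resonant, and it deposits the most unstable mode at a distance that can be made arbitrarily large.

Several other ingredients have precedents. Resonant interaction coefficients are classical obstructions to integrability [16]. Transfer from high to low frequencies is used for ill-posedness in [1], and through geometric optics in [4]. Local conservation laws substitute for finite propagation speed in [5], and modified energies of the kind used in Appendix A appear in [14]. The growth argument follows the scheme of [9], and Baire category is used to produce growing orbits in [8, 10].

**Admissible nonlinearities.** The hypotheses cover the standard examples at all amplitudes.

**Theorem 2.** *After normalization at any unstable plane wave, the saturable nonlinearity $\rho/(1+\rho/\rho_s)$, $\rho_s>0$, satisfies (H1)–(H3). Every polynomial $f$ of degree at least two satisfies (H1) and (H2).*

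**Outline.** Section 2 treats the linearized equation. Section 3 states and proves the main result. Section 4 proves Theorem 2 and describes what remains open. Appendix A contains an a priori estimate.

## 2 Exponential weights and the linear spreading speed

We fix notation, show that the linearization satisfies (W) despite its remnant instability, and record two semigroup bounds. Write $u=1+w$ and

$$
\mathcal P(w):=iw_t+w_{xx}+N(w),\qquad N(w):=f(|1+w|^2)(1+w)=w+\bar w+Q(w).
$$

Near zero, $Q$ is a convergent power series in $(w,\bar w)$ that starts at order two. Differentiating $f(u\bar u)u$ shows that the coefficient of $w^q\bar w^q$ is $\kappa_q$. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm.

### 2.1 The dispersion relation and remnant instability

The linearization $w_t=\mathcal Lw$ acts on the Fourier transform of $(\operatorname{Re}w,\operatorname{Im}w)$ through

$$
\widehat{\mathcal L}(\xi)=\begin{pmatrix}0&\xi^2\\2-\xi^2&0\end{pmatrix},\qquad 
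e^{t\widehat{\mathcal L}}=\cos(\Omega t)+\widehat{\mathcal L}\,\frac{\sin(\Omega t)}{\Omega},\qquad \Omega^2=\xi^2(\xi^2-2). \tag{2.1}
$$

The maximal growth rate is $1$, attained at $\xi=\pm1$. In the weight $e^{\eta x}$, $\eta\neq0$, one replaces $\xi$ by $\xi+i\eta$, and the growth rates behave like $2|\eta\xi|$ as $|\xi|\to\infty$. The instability is therefore remnant in every moving frame.

**Proposition 2.1 (Linear spreading).** *For $w_0\in C_c^\infty(\mathbb R)$, we have $\sup_{|x|\ge4t}|e^{t\mathcal L}w_0(x)|\le Ct^{-1/3}$.*

**Proof.** By symmetry, let $x\ge 4t$. Split the Fourier integral at $|\xi|=\sqrt3$. On the outer part, $\Omega=\xi\sqrt{\xi^2-2}$ is real and $\Omega''=2\xi(\xi^2-3)(\xi^2-2)^{-3/2}$ has only simple zeros. By van der Corput's lemma, this part is $O(t^{-1/3})$ uniformly in $x$.

The integrand is entire, so we may move the inner part to the arc $\xi=\sqrt3\cos\varphi+i\sin\varphi$, $0\le\varphi\le\pi$. There $\Omega=\sqrt3\cos2\varphi+2i\sin2\varphi$, and the contribution is at most

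$$
C\int_0^\pi e^{-\sin\varphi\,(x-4t|\cos\varphi|)}\,d\varphi\le Ct^{-1/3}.\qquad\blacksquare
$$

### 2.2 Semigroup bounds

For real $\xi$ and $t\ge0$,

$$
|e^{t\widehat{\mathcal L}(\xi)}|\le e^t,\qquad |e^{t\widehat{\mathcal L}(\xi)}|\le C(1+t)e^{2t\min(|\xi|,1)}. \tag{2.2}
$$

The first bound holds because the symmetric part of $\widehat{\mathcal L}$ has eigenvalues $\pm1$. The second follows from (2.1), since $|\operatorname{Im}\Omega|\le2\min(|\xi|,1)$, and $|\widehat{\mathcal L}|\le C|\Omega|$ for $|\xi|\ge2$.

## 3 Proof of superlinear spreading

Section 3.1 describes the mechanism and Section 3.2 gives the locality estimates. We construct the remnant component in Section 3.3 and compute the seed in Section 3.4. Section 3.5 follows its growth, and Section 3.6 contains the main theorem. We assume (H1)–(H3) until stated otherwise.

### 3.1 Outline of the argument

Let $n$ be a large parameter. To a given smooth perturbation $g$ we add three packets of amplitude $a=n^{-\sigma}$, whose wavenumbers have size $n^2$ and differ by $O(n)$. They overlap for a time of order $1/n$, during which they travel a distance of order $n$. We choose the wavenumbers so that a product of $2q$ packets has wavenumber $1$ and frequency $0$. The packets then leave behind a multiple of $\cos x$ of size $a^{2q}n^{-2}$, which reaches size one in a time of order $\log n$.

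By that time the solution near the origin is fully nonlinear, and we have no description of it. We show instead that it cannot influence the seed.

Throughout, $T=\Gamma\log n$ with $\Gamma$ fixed, $n$ is sufficiently large, and constants do not depend on $n$. A quantity is *negligible* if it is $O(n^{-j})$ for every $j$. Set $L=\sup|DN|$. Since $N$ is globally Lipschitz, solutions are global and preserve $H^j$ regularity. For $0\le t\le T$, the energy estimate gives

$$
\|w(t)-\tilde w(t)\|\le n^{L\Gamma}\Big(\|w(0)-\tilde w(0)\|+\int_0^t\|\mathcal P(w)-\mathcal P(\tilde w)\|\,dt'\Big). \tag{3.1}
$$

### 3.2 Locality on logarithmic time scales

**Definition 3.1.** A family $v$, indexed by $n$, is *$\theta$-regular* on a time interval if there is $C_*$ such that $\sup_t\|v(t)\|_{H^j}\le C_jn^{C_*+\theta j}$ for all $j$. A family of pairs $(w_0,G)$ is *admissible* if $\|w_0\|_{H^j}+\sup_{[0,T]}\|G(t)\|_{H^j}\le C_j$ for all $j$, and $w_0$ and all $G(t)$ are supported in one interval of length $n^b$, for some fixed $b>0$.

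For an interval or half-line $J$, let $J_\ell$ be the set of points at distance at least $\ell$ from its complement.

**Lemma 3.2 (Propagation).** *Let $0<\theta<\theta'$ and $t_*\le T$, and let $v$ be $\theta$-regular on $[0,t_*]$. Suppose that $v(0)=0$ on $J$ and that $|iv_t+v_{xx}|\le L|v|$ on $[0,t_*]\times J$. If $\ell\ge c(1+n^{\theta'}t_*)$ for a fixed $c>0$, then $\sup_{t\le t_*}\|v(t)\|_{H^j(J_\ell)}$ is negligible for every $j$, uniformly in $J$ and $t_*$.*

**Proof.** Assume $J_\ell\neq\emptyset$. Fix $\theta''\in(\theta,\theta')$ and an integer $K$. For $0\le l\le K$, put $J^l=J_{l\ell/(2K)}$ and $e_l=\sup_te^{-Lt}\|v(t)\|_{L^2(J^l)}$. Take a cutoff $\chi$ supported in $J^l$ and equal to one on $J^{l+1}$, with $|\chi'|\le CK/\ell$. Then

$$
\frac d{dt}\|\chi v\|\le L\|\chi v\|+2\|\chi'v_x\|.
$$

Each $J^l$ has length at least $c$, so interpolation gives

$$
\|v_x\|_{L^2(J^l)}\le C_j\big(n^{\theta''}\|v\|_{L^2(J^l)}+n^{-(j-1)\theta''}\|v\|_{H^j}\big).
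$$

The last term is smaller than any prescribed power of $n$ if $j$ is large. Since $t_*/\ell\le Cn^{-\theta'}$, we obtain $e_{l+1}\le Cn^{\theta''-\theta'}e_l$ up to such an error.

Now $e_0\le Cn^{C_*}$, $e^{Lt}\le n^{L\Gamma}$, and $K$ is arbitrary. Hence the $L^2(J_{\ell/2})$ norm is negligible. Interpolation with the $H^{2j}$ bound completes the proof. $\blacksquare$

**Proposition 3.3 (No rapid frequency growth).** *If $(w_0,G)$ is admissible, then the solution of $\mathcal P(w)=G$, $w(0)=w_0$, is $\theta$-regular on $[0,T]$ for every $\theta>0$.*

The proof is in Appendix A. No smallness is assumed.

### 3.3 Construction of the remnant component

Fix $\sigma\ge3$ and $r>0$, and set

$$
a=n^{-\sigma},\qquad \Gamma=2q\sigma+3,\qquad M=\lceil(L+8)\Gamma\rceil+2 .
$$

#### 3.3.1 Phases and resonances

Let $k=\frac12q(q-1)n^2$ and $k_j=k+\eta_j$, where

$$
\eta_0=\frac1{2q},\qquad\eta_1=(q-1)n-\frac1{2q},\qquad\eta_2=-n-\frac1{2q}.
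$$

For $m=(m_0,m_1,m_2)\in\mathbb Z^3$, define $|m|=\sum|m_j|$ and

$$
\phi_m=\sum_jm_j(k_jx-k_j^2t)=:\xi_mx-\omega_mt,\qquad\Delta_m=\omega_m-\xi_m^2 .
$$

The vector $m_*=(q,-1,1-q)$ satisfies $\sum m_{*j}=0$, $\sum m_{*j}\eta_j=1$ and $\sum m_{*j}\eta_j^2=-2k$. Therefore

$$
\phi_{m_*}=x,\qquad |m_*|=2q. \tag{3.2}
$$

Put $I_1=m_0+m_1+m_2$, $I_2=(q-1)m_1-m_2$ and $I_3=(q-1)^2m_1+m_2$. For fixed $m$,

$$
\xi_m=I_1k+I_2n+O(1),\qquad
\Delta_m=(1-I_1)\Big(I_1k^2+2k\sum_jm_j\eta_j\Big)+(I_3-I_2^2)n^2+O(n).
$$

We distinguish three types of modes.

- *Slow modes:* $I_1=I_2=0$. These are the modes $m=pm_*$, $p\in\mathbb Z$, and $\phi_m=px$.
- *Free modes:* $I_1=1$ and $I_3=I_2^2$. Here $|\Delta_m|+|\xi_m-k|\le Cn$. The unit vectors $\mathbf e_0,\mathbf e_1,\mathbf e_2$ are free.
- *Bound modes:* all others. In the three cases $I_1\notin\{0,1\}$, $I_1=0$ and $I_1=1$, the size of $|\Delta_m|$ is $n^4$, $n^3$ and $n^2$, respectively. Hence
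$$
n+|\xi_m-k|\le C|\Delta_m|/n. \tag{3.3}
$$

If $m$ is free, then $-m$ is bound.

With $D=\partial_t+2k\partial_x$, we have $(i\partial_t+\partial_x^2+1)(Ae^{i\phi_m})=e^{i\phi_m}\mathcal T_mA$, where

$$
\mathcal T_m=iD+2i(\xi_m-k)\partial_x+\partial_x^2+\Delta_m+1 .
$$

For a slow mode, $\mathcal T_{pm_*}=i\partial_t+(\partial_x+ip)^2+1$.

#### 3.3.2 The linear profile equations

We work near the packets. Set

$$
y=x-2kt,\qquad d(t)=r+n^{5/4}|t|,\qquad\Sigma_t=\{x:\ y>-6d(t)\}.
$$

Since $|d'|\ll k$, the half-lines $\Sigma_t$ shrink as $t$ increases.

**Definition 3.4 (Profiles).** A smooth function $B$ on $\{-t_0\le t\le T,\ x\in\Sigma_t\}$ is $\mathcal O(\varepsilon)$ if, for all $\alpha$ and $j$, there is $C$ with

$$
\|D^\alpha\partial_x^jB(t)\|_{L^2(\Sigma_t)}\le C\varepsilon\,n^\alpha(\log n)^C .
$$

A *profile* is a family $(B_m)$ of smooth functions on this set, indexed by a finite subset of $\mathbb Z^3$, with the following support property. For some $\vartheta<1$, every $B_m$ vanishes for $y\ge\vartheta d(t)$, and every non-slow $B_m$ also vanishes for $y\le-\vartheta d(t)$.

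The index set, $t_0>0$ and $\vartheta$ are independent of $n$, but may change at each of the finitely many steps below. Sizes multiply under products, by Sobolev embedding. A product that contributes to a non-slow mode contains a non-slow factor, so products also preserve the support property.

**Lemma 3.5.** *For every profile $B=\mathcal O(1)$ there is a profile $A=\mathcal O(1)$ such that*

$$
\mathcal T_mA_m+\overline{A_{-m}}+B_m=\mathcal O(n^{-M-1})\quad\text{for all }m .
$$

*Moreover, $A_m=0$ whenever $B_m=B_{-m}=0$, and*

$$
\|A_m(t)\|_{H^j(\Sigma_t)}\le C_jn^{-1/2}\quad\text{for }|t|\le1/n. \tag{3.4}
$$

**Proof.** We first solve $\mathcal T_mA_m=-B_m$ approximately in each mode.

*Bound modes.* Take $A_m=-B_m/\Delta_m=\mathcal O(n^{-2})$. By (3.3), the error is $\mathcal O(n^{-1})$.

*Slow modes.* Take $A_m(t,x)=i\int_0^\infty B_m(t-t',x)\,dt'$, so that $i\partial_tA_m=-B_m$. The path of integration stays in the domain, after a decrease of $t_0$. The integrand vanishes for $t'\ge Cd(t)/k$, and $d(t)/k\le Cn^{-3/4}\log n$. The integration commutes with $D$ and $\partial_x$ and preserves the support property. By Minkowski's inequality, $A_m$ and the error are $\mathcal O(n^{-3/4})$.

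*Free modes.* Solve $\mathcal T_m\tilde A=-B_m$ with $\tilde A(0)=0$ on the whole line. The propagator is unitary on $H^j$, so

$$
\|\tilde A(t)\|_{H^j}\le C|t|(\log n)^C .
$$

Expressing $D\tilde A$ through the equation gives $\tilde A=\mathcal O(1)$.

To localize $\tilde A$, fix a time $t_*$. In the variable $x-2\xi_mt$, and after removing the factor $e^{i(\Delta_m+1)t}$, it solves the free Schrödinger equation with a source. Between the times $0$ and $t_*$, this source is supported within distance $\vartheta d(t_*)+Cn|t_*|=(\vartheta+o(1))d(t_*)$ of the origin. We apply Lemma 3.2 with $\theta=1$ and $\theta'=5/4$, reversing time if $t_*<0$. For $\vartheta<\vartheta'<1$, it shows that $\tilde A(t_*)$ is negligible in every $H^j$ on $|y|\ge\vartheta'd(t_*)$. By the equation, so are its time derivatives.

Choose $\vartheta''\in(\vartheta',1)$ and a smooth cutoff that equals one on $|y|\le\vartheta'd$ and zero on $|y|\ge\vartheta''d$, with derivatives bounded by powers of $n$. Let $A_m$ be $\tilde A$ times this cutoff. The error is negligible.

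We now include the coupling terms $\overline{A_{-m}}$. The new residual is a profile of size $\mathcal O(n^{-3/4})$, except for the conjugates of free components. These are $\mathcal O(1)$ but lie in bound modes. Two consecutive steps therefore gain a factor $n^{-3/4}$, and finitely many steps give the required accuracy. Each correction satisfies (3.4), and only the modes $\pm m$ are coupled. $\blacksquare$

#### 3.3.3 The expansion

Fix $h\in C_c^\infty((-r/2,r/2))$ with $h\ge0$ and $h\not\equiv0$. The functions

$$
V_j(t,x)=e^{it}\big(e^{it\partial_x^2}h\big)(x-2k_jt),\qquad j=0,1,2,
$$

solve $\mathcal T_{\mathbf e_j}V_j=0$. We cut them off as in the treatment of free modes, at negligible cost, and place them in the modes $\mathbf e_j$. We then correct the residual of this profile by Lemma 3.5 and call the result $A^{(1)}$.

For $2\le l\le M$, let $B_m^{(l)}$ be the coefficient of $a^le^{im\cdot\psi}$ in

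$$
Q\Big(\sum_{l'<l}\sum_ma^{l'}A_m^{(l')}e^{im\cdot\psi}\Big),
$$

where $a$ and $\psi\in\mathbb R^3$ are treated as independent variables. Let $A^{(l)}$ be obtained from $B^{(l)}$ by Lemma 3.5. By induction, $A^{(l)}=\mathcal O(1)$, and $A_m^{(l)}=0$ for $|m|>l$. Define

$$
E=\sum_{l=1}^M\sum_ma^lA_m^{(l)}e^{i\phi_m}=S+H,\qquad S=\sum_pS_pe^{ipx},
$$

where $S$ collects the slow modes. Then $H$ is supported in $|y|\le d(t)$. Taylor's formula gives

$$
\|\mathcal P(E)(t)\|_{L^2(\Sigma_t)}\le Cn^{-M},\qquad0\le t\le T. \tag{3.5}
$$

### 3.4 The seed

Fix $\tau\in(0,1)$ so small that

$$
b(y):=h(y)^q\,h(y-2(q-1)\tau)\,h(y+2\tau)^{q-1}\not\equiv0 .
$$

Set $t_1=\tau/n$ and $d_1=d(t_1)\asymp n^{1/4}$, and let $J=2kt_1+(-3d_1,-2d_1)$. This interval lies at a distance comparable to $n$ from the origin. For all $t\ge t_1$ it lies in the region $y<-d(t)$, where $H=0$. Finally, put

$$
\mu=\frac{q\kappa_qa^{2q}}k\int_{\mathbb R}b(y)\,dy,\qquad\text{so that}\quad|\mu|\asymp n^{-2q\sigma-2}.
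$$

This is the only place where (H2) is used.

**Lemma 3.6.** *On $J$ we have $S(t_1)=S_0(t_1)+i\mu\cos x+\varrho$, where*

$$
\|\varrho\|_{H^1(J)}\le C|\mu|n^{-1/8},\qquad\|\partial_x^jS_0(t_1)\|_{L^2(J)}\le Cn^{-1/2-j/4}\quad(0\le j\le M).
$$

**Proof.** *The modes $\pm m_*$.* They first appear at order $a^{2q}$. Consider $|t|\le1/n$. By (3.4), each product in $B^{(2q)}$ that contains a factor other than the $V_j$ and their conjugates is $O(n^{-1/2})$ in every Sobolev norm. Since $|m_*|=2q$, only the monomial $w^q\bar w^q$ can produce $m_*$ from $2q$ such factors. Thus

$$
B_{m_*}^{(2q)}=q\kappa_qV_0^q\,\overline{V_1}\,\overline{V_2}^{\,q-1}+O(n^{-1/2}),
$$

and the leading term of $B^{(2q)}_{-m_*}$ is the complex conjugate of this one.

Also, $V_j=h(y-2\eta_jt)+O(1/n)$ in every Sobolev norm. Let $t_2=t_1-C_0d_1/k$, with $C_0$ so large that $y\ge d(t_2)$ on $J$ at time $t_2$. On $[t_2,t_1]$ we have $nt=\tau+O(n^{-3/4})$. The profile equation and (3.4) now give

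$$
\partial_tA^{(2q)}_{\pm m_*}=iq\kappa_q\,b(x-2kt)+O(n^{-1/2})\quad\text{in }C^1(J),\qquad t_2\le t\le t_1 .
$$

The amplitudes vanish on $J$ at time $t_2$, and $x-2kt$ sweeps through the whole support of $b$. Integrating over this time interval, of length $O(n^{1/4}/k)$, yields

$$
a^{2q}A^{(2q)}_{\pm m_*}(t_1)=\frac{i\mu}2+O(|\mu|n^{-1/4})\quad\text{in }C^1(J).
$$

All other contributions to $S_p$ with $p\ne0$ are $\mathcal O(a^{2q+1})=\mathcal O(|\mu|/n)$. Since $|J|\asymp n^{1/4}$, the bound on $\varrho$ follows.

*The mean.* In the region $-6d<y<-d$, only slow amplitudes are present. There

$$
\partial_tS_p=\Pi_p(S)+\mathcal O(n^{-M}),
$$

where $\Pi_p$ is a polynomial in the $S_{p'}$, their conjugates and their $x$-derivatives, with coefficients independent of $n$ and no constant term. Since $2k\partial_x=D-\partial_t$,

$$
\partial_xS_p=\frac1{2k}\big(DS_p-\Pi_p(S)\big)+\mathcal O(n^{-M}).
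$$

We claim that $\partial_x^jS_p=\mathcal O(n^{-j})$ in this region for $j\le M$. Suppose this holds up to order $j<M$. Then $D\partial_x^jS_p=\mathcal O(n^{1-j})$, and $\partial_x^j\Pi_p(S)=\mathcal O(n^{-j})$ by the Leibniz rule. As $k\asymp n^2$, the claim follows at order $j+1$. Together with $S_0=\mathcal O(a)$, this proves the second bound. $\blacksquare$

### 3.5 Nonlinear growth

Let $x_J$ be the midpoint of $J$, and put $\zeta(x)=\zeta_0((x-x_J)/d_1)$. Here $\zeta_0\in C_c^\infty((-\frac12,\frac12))$ is a fixed real function that equals one on $[-\frac14,\frac14]$. We first follow the seed in isolation.

**Lemma 3.7.** *Let $\mathcal P(z)=0$ for $t\ge t_1$, with $z(t_1)=\zeta S(t_1)$. There are $\delta>0$, depending only on $f$ near $1$, and times $T_n=-\log|\mu|+O(1)$ such that*

$$
\big||1+z(T_n,x)|-1\big|\ge2\delta\qquad\text{whenever }\zeta(x)=1\text{ and }|\cos x|\ge\tfrac12 .
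$$

**Proof.** We measure time from $t_1$. For $\nu\ge0$, set

$$
|v|_\nu=\frac1{2\pi}\int(1+n^{1/4}|\xi|)^\nu|\hat v(\xi)|\,d\xi .
$$

These norms are submultiplicative, invariant under conjugation, and dominate $\|v\|_\infty$. For small arguments, with constants that depend only on $f$ near $1$,

$$
|Q(v)-Q(\tilde v)|_\nu\le C(|v|_\nu+|\tilde v|_\nu)\,|v-\tilde v|_\nu. \tag{3.6}
$$

*The mean stays small.* Let $P$ solve $\mathcal P(P)=0$ with initial value $\zeta S_0(t_1)$. Lemma 3.6, the Cauchy–Schwarz inequality and $M\ge8\Gamma+1$ give $|P(0)|_{8\Gamma}\le Cn^{-1/2}$.

Put $\nu(t)=8(T-t)/\log n$. By concavity, $\log(1+n^{1/4}|\xi|)\ge\frac14\min(|\xi|,1)\log n$. The second bound in (2.2) therefore gives

$$
|e^{(t-t')\mathcal L}v|_{\nu(t)}\le CT|v|_{\nu(t')},\qquad0\le t'\le t\le T .
$$

Duhamel's formula and (3.6) imply

$$
|P(t)|_{\nu(t)}\le CTn^{-1/2}+CT\int_0^t|P(t')|_{\nu(t')}^2\,dt' .
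$$

By continuity, $|P(t)|_0\le CTn^{-1/2}$ on $[0,T]$.

*The seed grows.* The difference $v=z-P$ solves $v_t=\mathcal Lv+i(Q(P+v)-Q(P))$. Its initial value is $i\mu\zeta\cos x+\zeta\varrho$, and $|\zeta\varrho|_0\le C|\mu|n^{-1/8}$.

By (2.2) and Duhamel's formula, $|e^{t\widehat{\mathcal L}(\xi)}-e^{t\widehat{\mathcal L}(1)}|\le Cte^t|\xi^2-1|$. Since $\zeta$ varies on the scale $n^{1/4}$, we obtain, in the norm $|\cdot|_0$ and for $t\le T$,

$$
e^{t\mathcal L}v(0)=\mu(\sinh t+i\cosh t)\,\zeta\cos x+o(|\mu|e^t).
$$

The norm $|\zeta|_0$ is an absolute constant, so $|e^{t\mathcal L}v(0)|_0\le C_1|\mu|e^t$ with $C_1$ absolute.

Suppose that $|v|_0\le2C_1|\mu|e^{t}$ up to the time under consideration, and that $|\mu|e^t\le\delta_0$ for a small $\delta_0$. Then (2.2) and (3.6) give

$$
|v(t)-e^{t\mathcal L}v(0)|_0\le C_2|\mu|e^t\big(|\mu|e^t+T^2n^{-1/2}\big),
$$

where $C_2$ may be chosen to depend only on $f$ near $1$, after replacing $T^2n^{-1/2}$ by a constant multiple. For small $\delta_0$ this improves the assumed bound. The estimate therefore holds until $|\mu|e^t=\delta_0$, which happens before time $T-1$. At that time, uniformly in $x$,

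$$
z=\pm\tfrac12\delta_0(1+i)\,\zeta\cos x+O(\delta_0^2)+o(1).
$$

Since $||1+z|-1|\ge|\operatorname{Re}z|-|z|^2$ for small $z$, the claim follows with $\delta=\delta_0/10$, once $\delta_0$ is small enough. $\blacksquare$

We now restore the given perturbation and the packets.

**Proposition 3.8 (Distant outbreaks).** *Let $g\in C_c^\infty(\mathbb R)$, let $I$ be an open interval to the right of its support, and let $\sigma\ge3$. There are $c>0$, functions $g_n\in C_c^\infty(I)$, points $x_n\ge cn$ and times $T_n$ with*

$$
\|g_n\|_{H^s}\le C_sn^{2s-\sigma}(\log n)^{C_s}\quad(s\ge0),\qquad T_n=(2q\sigma+2)\log n+O(1),
$$

*such that the solution of (1.1) with $u(0)=1+g+g_n$ satisfies $\big||u(T_n,x_n)|-1\big|>\delta$.*

**Proof.** Translate and choose $r$ so that $[-6r,6r]\subset I$. For $t\ge0$, let $\chi=\chi_0(y/d(t))$, where $\chi_0$ is smooth, equal to one on $[-4,\infty)$ and zero on $(-\infty,-5]$. Set $g_n=\chi(0)E(0)$. It is supported in $[-5r,r]$, and the stated bound follows from $|\xi_m|\le Cn^2$.

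*Step 1: the component of low frequency.* Let $Z$ solve

$$
\mathcal P(Z)=G:=\chi\,\mathcal P(S),\qquad Z(0)=g+\chi(0)S(0).
$$

We have $S=\mathcal O(a)$ and $\partial_tS=DS-2k\partial_xS=\mathcal O(an^2)$, with $a\le n^{-3}$. The data and the forcing are therefore admissible, with $b=3$. By Proposition 3.3, $Z$ is $\theta$-regular for every $\theta>0$. So is $\chi S$.

Fix $t_*\le T$. On the half-line $x>2kt_*-4d(t_*)$, we have $g=0$ and $\chi=1$ for all $t\le t_*$. There $Z$ and $\chi S$ have the same initial value and solve the same equation. Lemma 3.2 with $\ell=d(t_*)$ shows that

$$
Z-S\ \text{ is negligible in every }H^j\text{ on }\{y\ge-3d(t)\},\qquad0\le t\le T. \tag{3.7}
$$

*Step 2: the decomposition of the solution.* On $|y|\le d(t)$,

$$
\mathcal P(Z+H)-\mathcal P(E)=N(Z+H)-N(S+H)-N(Z)+N(S),
$$

which is negligible by (3.7). Elsewhere $H=0$ and $\mathcal P(Z+H)=\chi\mathcal P(E)$. By (3.5), it follows that $\|\mathcal P(Z+H)\|\le Cn^{-M}$. The initial value of $Z+H$ is $g+g_n$, so (3.1) gives

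$$
\|u(t)-1-Z(t)-H(t)\|\le n^{-1},\qquad0\le t\le T. \tag{3.8}
$$

*Step 3: isolation of the seed.* For $t\ge t_1$, let $\tilde z$ solve $\mathcal P(\tilde z)=\zeta G$ with $\tilde z(t_1)=\zeta Z(t_1)$. By (3.7), these data are admissible, with $t_1$ as initial time. Hence $\tilde z$ is $\theta$-regular for every $\theta>0$. We apply Lemma 3.2 to $Z-\tilde z$ on the interval $|x-x_J|<d_1/4$, with $\ell=d_1/8$ and $\theta'=1/5$. It shows that $Z-\tilde z$ is negligible on $J'=\{|x-x_J|\le d_1/8\}$ for $t_1\le t\le T$.

On $J$ we have $H=0$ for $t\ge t_1$, and so $\|\zeta G\|\le Cn^{-M}$ by (3.5). Together with (3.7) and (3.1), this gives $\|\tilde z-z\|\le n^{-1}$. Combining these bounds with (3.8), we find

$$
\|u(T_n)-1-z(T_n)\|_{L^2(J')}\le3/n .
$$

The subset of $J'$ on which $|\cos x|\ge\frac12$ has measure at least one. By Lemma 3.7, it contains a point $x_n$ with $||u(T_n,x_n)|-1|>\delta$. $\blacksquare$

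### 3.6 Generic spreading

For an integer $s\ge1$, let $\mathcal X^s$ be the Banach space of $H^s(\mathbb R)$ functions supported in $[-1,1]$. Let $\mathcal X^\infty=\bigcap_s\mathcal X^s$, with its Fréchet topology. A set is *residual* if it contains a countable intersection of open dense sets. For the solution with $u(0)=1+w_0$, and with $\delta$ from Lemma 3.7, define the front position

$$
X(t)=\sup\Big(\{1\}\cup\big\{x:\ \big||u(t,x)|-1\big|>\delta\big\}\Big).
$$

**Theorem 3 (Main result).** *Assume (H1)–(H3).*

*(i) Let $\Phi:[0,\infty)\to[1,\infty)$ satisfy $\log\Phi(t)=o(t)$. For $w_0$ in a residual subset of $\mathcal X^\infty$,*
$$\limsup_{t\to\infty}\frac{X(t)}{\Phi(t)}=\infty .$$

*(ii) For $w_0$ in a residual subset of $\mathcal X^s$,*
$$\limsup_{t\to\infty}\frac{\log X(t)}t\ge\frac1{2q(2s+1)+2}.$$

*(iii) For every $w_0\in\mathcal X^\infty$ and every $\varepsilon>0$,*
$$\lim_{t\to\infty}\ \sup_{|x|\ge e^{\varepsilon t}}|u(t,x)-1|=0 .$$

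*Under (H1) and (H2) alone, there are residual sets on which the solution either is unbounded on its maximal interval of existence, or is global and satisfies the conclusion of (i), respectively (ii).*

**Proof.** For $j\ge1$, let $U_j$ be the set of $w_0\in\mathcal X^\infty$ such that $||u(t,x)|-1|>\delta$ for some $t\ge j$ and some $x\ge j\Phi(t)$. The flow is Lipschitz in $L^2$ and bounded in $H^1$ on bounded time intervals. Hence $u(t,x)$ depends continuously on $w_0\in H^1$, and $U_j$ is open.

Functions $g\in C_c^\infty((-1,1))$ are dense in $\mathcal X^\infty$. Given such a $g$ and an integer $s\geq1$, apply Proposition 3.8 with $\sigma=2s+1$ and $I\subset(-1,1)$. Then $g_n\to0$ in $H^s$, and

$$
x_n\ge c'\exp\Big(\frac{T_n}{2q\sigma+2}\Big),\qquad T_n\to\infty. \tag{3.9}
$$

Thus $g+g_n\in U_j$ for large $n$. Since $s$ is arbitrary, $U_j$ is dense. The conclusion of (i) holds on $\bigcap_jU_j$.

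For (ii), work in $\mathcal X^s$ and replace $j\Phi(t)$ by $\exp\big((1-1/j)\,t/(2q\sigma+2)\big)$, with $\sigma=2s+1$. Density again follows from (3.9).

For (iii), put $n=e^t$ and $\Gamma=1$. By Proposition 3.3, $u-1$ is $\varepsilon/4$-regular. Apply Lemma 3.2 on $(1,\infty)$ and on $(-\infty,-1)$, with $\theta'=\varepsilon/2$ and $\ell=n^\varepsilon-1$.

Finally, drop (H3). For $j\ge2$, choose a smooth compactly supported $f_j$ that agrees with $f$ on $[0,j]$. Each $f_j$ satisfies (H1)–(H3), with the same $q$ and $\delta$. Intersect the corresponding residual sets. A bounded solution of (1.1) solves the equation with $f_j$ for some $j$. It is therefore global and has the asserted behavior. $\blacksquare$

Taking $\Phi(t)=1+t$ in (i) shows that (W) fails on a residual set. The proof of (ii) also applies in the spaces $\{w_0:\ e^{\varepsilon\sqrt{1+x^2}}w_0\in H^s\}$ of exponentially localized data, since $C_c^\infty(\mathbb R)$ is dense there.

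## 4 Examples and remaining questions

We verify the hypotheses for the standard nonlinearities and then describe the limits of the result.

**Proof of Theorem 2.** If $f$ is a polynomial of degree $q\ge2$, then $f^{(q)}$ is a nonzero constant, and so $\kappa_q\ne0$.

The normalized saturable nonlinearity is

$$
f(\rho)=\frac{(1+\gamma)(\rho-1)}{1+\gamma\rho}=f_\infty-\frac{(1+\gamma)f_\infty}{1+\gamma\rho},\qquad f_\infty=\frac{1+\gamma}\gamma,\quad\gamma>0 .
$$

Hypotheses (H1) and (H3) are immediate. For (H2), consider the circular mean

$$
\mathcal M(R)=\frac1{2\pi}\int_0^{2\pi}N(Re^{i\varphi})\,d\varphi .
$$

It is real analytic on $\mathbb R$ and equals $\sum_{q\ge1}\kappa_qR^{2q}$ near zero. If (H2) failed, then $\mathcal M(R)=\kappa_1R^2$ for all $R$. But $\mathcal M(R)\to f_\infty\ne0$ as $R\to\infty$, a contradiction. $\blacksquare$

**Scope of the result.** Genericity is meant in the sense of Baire. Theorem 3 excludes confinement on any open set of data in the spaces above, but it does not decide the fate of a particular datum, such as a Gaussian.

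The outbreaks occur at late times and at points with $x/t\to\infty$. They are compatible with the wedges observed over finite times in [2] and in the experiments of [13]. They also leave open the behavior along an individual ray $x=ct$. Non-integer powers, which are not smooth at $u=0$, are not covered, nor are the nonlocal and lattice models of [2].

## Appendix A. Proof of Proposition 3.3

Let $\langle\cdot,\cdot\rangle$ be the real $L^2$ inner product. We have $N=\frac12\nabla\mathcal V$ with $\mathcal V(w)=\int_1^{|1+w|^2}f$. Hence $DN$ is symmetric and $|\mathcal V(w)|\le L|w|^2$.

We use two standard inequalities. The first is the Strichartz estimate on a time interval $I=[t',t'']$,

$$
\|v\|_{L^4(I;L^\infty)}\le C\big(\|v(t')\|+\|iv_t+v_{xx}\|_{L^1(I;L^2)}\big).
$$

The second is the Gagliardo–Nirenberg product estimate

$$
\|\partial^{j_1}v\cdots\partial^{j_l}v\|\le C\|v\|_\infty^{l-1}\|\partial^{j_1+\dots+j_l}v\| ,
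$$

in which any factor may be conjugated.

Let the data and the forcing be supported in an interval $I_0$ of length $R=n^b$. All constants depend only on $f$, $b$, $\Gamma$ and the admissibility constants.

**Step 1: $w$ is $0.8b$-regular.** Put $K=R^{0.51}$, and let $t_*\le T$ be maximal such that $\|w\|_{H^1}\le K$ on $[0,t_*]$. Applying the Strichartz estimate to $w_x$ on intervals of length at most one gives

$$
\int_0^{t_*}\|w_x\|_\infty\,dt\le CTK .
$$

Substituting $w_{xx}=-iw_t-N+G$ and using the symmetry of $DN$, we compute

$$
\frac d{dt}\Big(\|w_{xx}\|^2-\langle w_x,DN(w)w_x\rangle\Big)=-\langle w_x,D^2N(w)[w_t,w_x]\rangle+2\langle w_t,G_{xx}\rangle .
$$

Let $Y=K+\sup_{[0,t_*]}\|w_{xx}\|$, so that $\|w_t\|\le CY$. Integration gives $Y^2\le CK^2+CTK^2Y$. Thus $Y\le CTK^2$ and

$$
\|w_x\|_\infty\le CT^{1/2}K^{3/2}\le\Lambda:=R^{0.77}.
$$

The chain rule, (H3) and the product estimate for $v=w_x$ yield

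$$
\frac d{dt}\|\partial_x^jw\|\le L\|\partial_x^jw\|+C_j+C_j\sum_{l=2}^j\Lambda^{l-1}\|\partial_x^{j-l+1}w\| .
$$

The coefficient $L$ does not depend on $j$. By induction, $\|\partial_x^jw\|\le C_je^{Lt}(T\Lambda)^j$ for $j\ge1$. Hence $w$ is $0.8b$-regular on $[0,t_*]$.

It remains to show that $t_*=T$. By Lemma 3.2 with $\theta'=0.9b$ and $\ell=R$, the function $w$ is negligible outside the $R$-neighborhood of $I_0$. Let $\chi$ equal one on that neighborhood, with support of length $O(R)$ and $|\chi'|\le1/R$. Since $f$ is real, $u=1+w$ satisfies

$$
\frac d{dt}\|\chi u\|\le2\|\chi'w_x\|+\|G\|\le C .
$$

Therefore $\|w\|\le CR^{1/2}$ on $[0,t_*]$. Next,

$$
\frac d{dt}\Big(\|w_x\|^2-\int\mathcal V(w)\,dx\Big)=-2\langle w_t,G\rangle\le C(1+\|w\|),
$$

where we substituted $w_t=i(w_{xx}+N-G)$ and integrated by parts. This gives $\|w_x\|^2\le CR$. So $\|w\|_{H^1}\le CR^{1/2}<K$, and $t_*=T$.

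**Step 2: improvement of the exponent.** Suppose that, for some $\lambda>0$ and every $b>0$, admissible families with supports of length $n^b$ have $\lambda b$-regular solutions. By Step 1, this holds for $\lambda=0.8$. We show that it holds with $0.9\lambda$ in place of $\lambda$.

Let $R'=n^{0.9b}$, and let $J$ be any interval of length $R'/2$. Multiply $w_0$ and $G$ by a cutoff that equals one on $J$, has uniformly bounded derivatives of each order, and is supported in an interval of length $R'$. The corresponding solution $w^J$ is $0.9\lambda b$-regular, uniformly in $J$.

By Step 1, the difference $w-w^J$ is $0.8b$-regular. Lemma 3.2 with $\theta'=0.85b$ and $\ell=R'/8$ shows that it is negligible on the middle half of $J$. At most $Cn^b$ such middle halves cover the $R$-neighborhood of $I_0$, and $w$ is negligible outside that neighborhood. Summing the local bounds increases $C_*$ by at most $b$. Hence $w$ is $0.9\lambda b$-regular.

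Finitely many repetitions make the exponent smaller than any given $\theta>0$. $\blacksquare$
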